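# Zeta function determinant of the Laplace operator on balls of arbitrary and of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional determinant of the Laplace operator on the unit $D$-ball is expressed through convergent integrals, for all $D\geq3$ and for Dirichlet, Robin and Neumann boundary conditions. No recursively defined coefficients appear. For Dirichlet conditions the integrand is positive. This fixes the sign of $\ln\det$ in every dimension and shows that its exact order of magnitude is $2^{-D}D^{-3/2}$. For Robin and Neumann conditions we derive complete large-$D$ expansions. In particular, the Neumann determinant is asymptotic to $e^{\gamma+1/2}(\ln D)/D$.

## 1 Introduction

One-loop effective actions and analytic torsion are both built from determinants of elliptic operators. Following Ray and Singer [1], one sets
$$\ln\det=-\zeta'(0),\qquad \zeta(s)=\sum_i\lambda_i^{-s},$$
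where the sum runs over the nonzero eigenvalues and is continued analytically to $s=0$. The Euclidean ball is the basic example in which this can be evaluated although the eigenvalues are known only implicitly.

Dowker and Apps [2] treated $D\leq4$ by conformal transformations. Bordag, Geyer, Kirsten and Elizalde [3] used the continuation of [4] to give an algorithm for each $D$, and carried it out for $D\leq6$. Dowker [5, 6] developed a parallel method. The general formula for the ball is due to Bordag, Kirsten and Dowker [7]. It consists of derivatives of Barnes zeta functions and of integrals of the first $D-1$ Debye cumulant polynomials, which are defined by a recursion. The terms cancel strongly, and neither the sign nor the size of the total can be read off. Dowker [6] observed in the first few dimensions that the values oscillate.

More is known about the dependence on the dimension when the eigenvalues are explicit. Møller [8] proved the conjecture of Bär and Schopka that the Dirac determinant on $S^n$ tends to one. He also established a sign pattern of period four and studied scalar operators on spheres. The harmonic oscillator is treated in [9], recursions for spheres and hemispheres are given in [10], and the large-dimension limit for boxes was found recently in [11]. We know of no corresponding result for the ball.

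Here we obtain such results for all three boundary conditions. For Dirichlet conditions on the unit ball we prove that, for every $D\geq3$,
$$\zeta'(0)=(-1)^{\lfloor D/2\rfloor}\,c_D\,\frac{\Gamma(D/2-1)^2}{(D-2)!},\qquad 0<c_D<c_{D+2}<\frac13 .\tag{1.1}$$
The limits of $c_D$ along even and odd $D$ are given as integrals. For the Robin condition $\partial_r\phi+h\phi=0$ with fixed $h>0$ we prove that, as $D\to\infty$,
$$\ln\det\sim\frac{D^{-h}}{2\,\Gamma(1-h)}\quad(h\notin\mathbb N),\qquad \ln\det\sim\frac{(-1)^{h+1}(h-1)!}{2\,D^{h}\ln D}\quad(h\in\mathbb N).\tag{1.2}$$
For Neumann conditions, with the zero mode omitted and $\gamma$ denoting Euler's constant,
$$\det\sim e^{\gamma+1/2}\,\frac{\ln D}{D}.\tag{1.3}$$

These statements follow from the exact formulas (2.19), (3.4) and (3.6). To derive them we move the angular momentum to the imaginary axis by the Abel–Plana method, a familiar device on spheres and in Casimir problems [12, 13]. On the ball this leaves one divergent integral, which contains the contribution of the Debye polynomials. The new step is to compare it with the analogous integral for the exterior of the ball. Up to a phase and a complex conjugation, the two integrands differ by an exponentially small function, and a reality condition then gives the divergent integral in terms of a convergent one.

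Section 2 presents the argument for Dirichlet conditions, and Section 3 adapts it to Robin and Neumann conditions. The dependence on the dimension is worked out in Sections 4 and 5, and Section 6 contains the conclusions. The required properties of Bessel functions are proved in two appendices.

## 2 Zeta function determinant on the $D$-dimensional ball with Dirichlet boundary conditions

Let $D\geq3$, and put $a=D/2-1$ and $\sigma=(-1)^D$. The eigenvalues are the squares of the positive zeros of $J_\nu$, where $\nu=\nu_l=a+l$ and $l=0,1,\dots$. Their multiplicity is $d(\nu_l)$, with
$$d(\nu)=\frac{2\nu}{(D-2)!}\prod_{j=1}^{D-3}(\nu-a+j)=\frac{2\nu\sin\pi(a-\nu)}{\pi}\,\frac{\Gamma(a+\nu)\Gamma(a-\nu)}{(D-2)!}.\tag{2.1}$$
This polynomial vanishes at the points of $a+\mathbb Z$ lying in $[0,a)$. For $y>0$,
$$d(iy)=i^{D-2}w_D(y),\qquad w_D(y)=\frac{2y}{\pi}\,\frac{|\Gamma(a+iy)|^2}{(D-2)!}\times\begin{cases}\sinh\pi y,&D\text{ even},\\ \cosh\pi y,&D\text{ odd}.\end{cases}\tag{2.2}$$

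We normalize the modified Bessel functions by
$$\mathcal I(\nu,x)=\sqrt{2\pi x}\,e^{-x}I_\nu(x),\qquad \mathcal K(\nu,x)=\sqrt{2x/\pi}\,e^{x}K_\nu(x),\tag{2.3}$$
and always use the logarithms that vanish at $x=\infty$. Let $\Omega$ be the closed first quadrant of the $\nu$-plane. For $\nu\in\Omega$ and $0<p<1$ define
$$f(\nu)=\int_0^{e^{i\pi/4}\infty}dx\,x^{p-1}\ln\mathcal I(\nu,x),\qquad g(\nu)=\int_0^{e^{i\pi/4}\infty}dx\,x^{p-1}\ln\mathcal K(\nu,x).\tag{2.4}$$
Appendix A establishes three facts.

(i) The functions $f$ and $g$ are continuous on $\Omega$ and holomorphic in its interior. Uniformly as $\nu\to\infty$ in $\Omega$, one has $f(\nu)\sim\sum_{n\geq-1}f_n\nu^{p-n}$, and likewise for $g$. The coefficients are the Mellin transforms of the terms of the Debye expansion.

(ii) For $\nu>0$ both rays may be turned to the positive axis. For $\nu=iy$ the ray in $f$ may be turned to the positive axis, and the ray in $g$ to $\arg x=\pi$.

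(iii) As $x\to0$,
$$\ln\mathcal I=(\nu+\tfrac12)\ln x-\Theta(\nu)+O(x),\qquad \Theta(\nu)=\nu\ln2+\ln\Gamma(1+\nu)-\tfrac12\ln2\pi .\tag{2.5}$$

We start from the known continuation of the zeta function to $-1/2<s<0$; see [3, Eq. (4.4)] or [7, Eqs. (3.8)–(3.12)]. After a partial integration it reads
$$\zeta(-p/2)=\frac p\pi\sin\frac{\pi p}2\left\{\sum_{l\ge0} d(\nu_l)\Big[f(\nu_l)-\sum_{n=-1}^{D-1}f_n\nu_l^{p-n}\Big]+\sum_{n=-1}^{D-1}f_n\,Z(n-p)\right\},\tag{2.6}$$
where $Z(z)$ is the continuation of $\sum_l d(\nu_l)\nu_l^{-z}$.

Suppose a function of $T$ equals a constant plus finitely many powers $T^{p+j}$, $j\in\mathbb Z$, plus $o(1)$ as $T\to\infty$. We call the constant its finite part, FP. Let $T$ run through $a+\frac12+\mathbb N$. Then $\sum_{\nu_l<T}\nu_l^{-z}=\zeta_H(z;a)-\zeta_H(z;T+\frac12)$, and the last Hurwitz function has an expansion in the powers $T^{1-z-j}$. Hence the brace in (2.6) equals
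$$\mathrm{FP}\sum_{\nu_l<T}G(\nu_l),\qquad G(\nu)=d(\nu)f(\nu).\tag{2.7}$$

To evaluate it, introduce
$$k(\nu)=\frac1{\sigma e^{-2\pi i\nu}-1}=-\frac12+\frac i2\cot\pi(\nu-a),$$
and integrate $Gk$ around the half-strip $0\leq\operatorname{Re}\nu\leq T$, $\operatorname{Im}\nu\geq0$. The poles of $k$ in $[0,a)$ are cancelled by zeros of $d$. Near the points $\nu_l$ the function $G$ is real on the axis, hence holomorphic by reflection, and we pass above these points. The real part of Cauchy's theorem gives
$$\sum_{\nu_l<T}G(\nu_l)=\operatorname{Re}\int_0^Td\nu\,G+\int_0^Td\nu\,\operatorname{Im}G\,\cot\pi(\nu-a)+2\operatorname{Re}\left(\int_0^{i\infty}-\int_T^{T+i\infty}\right)d\nu\,Gk .\tag{2.8}$$
At present $\operatorname{Im}G=0$ on the real axis, but this term will be needed in Section 3. On the line $\operatorname{Re}\nu=T$ we have $k=-1/(e^{2\pi\operatorname{Im}\nu}+1)$. By (i), the last integral therefore has finite part zero.

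It remains to find the first of the two numbers
$$X=\mathrm{FP}\int_0^Td\nu\,d(\nu)f(\nu),\qquad Y=\mathrm{FP}\int_0^Td\nu\,d(\nu)g(\nu).$$
By (i), the primitive of each integrand has one and the same constant term in all directions of $\Omega$. Thus
$$X=i^{D-1}\,\mathrm{FP}\int_0^Tdy\,w_D(y)f(iy),\qquad Y=i^{D-1}\,\mathrm{FP}\int_0^Tdy\,w_D(y)g(iy).\tag{2.9}$$

For $x,y>0$ write
$$q=e^{-2\pi y},\qquad \psi(x)=-2\operatorname{Im}\ln\mathcal I(iy,x),$$
so that $I_{-iy}(x)/I_{iy}(x)=e^{i\psi}$. From $K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$ and $I_\nu(xe^{-i\pi})=e^{-i\pi\nu}I_\nu(x)$ we get
$$\mathcal K(iy,xe^{-i\pi})=\mathcal I(iy,x)\,\frac{1-qe^{i\psi(x)}}{1-q}.\tag{2.10}$$
Since $K_{iy}$ is real on the positive axis, $\mathcal K(iy,xe^{i\pi})$ is the complex conjugate of (2.10). Property (ii) now yields
$$g(iy)=e^{i\pi p}\,\overline{f(iy)+A(y)},\qquad A(y)=\int_0^\infty dx\,x^{p-1}\ln\frac{1-qe^{i\psi(x)}}{1-q}.\tag{2.11}$$

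The integral $B=i^{D-1}\int_0^\infty dy\,w_DA$ converges absolutely by the estimate (B.3). Equations (2.9) and (2.11) say that $Y=-\sigma e^{i\pi p}\,\overline{X+B}$. The imaginary part of this identity is
$$\sin\pi p\,\operatorname{Re}X=\operatorname{Im}(e^{-i\pi p}B)+\cos\pi p\,\operatorname{Im}X-\sigma\operatorname{Im}Y.\tag{2.12}$$
For Dirichlet conditions $X$ and $Y$ are real, so (2.12) determines $X$. We obtain, for $0<p<1$,
$$\zeta(-p/2)=\frac{p}{2\pi\cos\frac{\pi p}2}\operatorname{Im}\Big[i^{D-1}e^{-i\pi p}\!\int_0^\infty\! dy\,w_DA\Big]+\frac{2p}\pi\sin\frac{\pi p}2\operatorname{Re}\Big[i^{D-1}\!\int_0^\infty\! dy\,\frac{w_D\,f(iy)}{\sigma e^{2\pi y}-1}\Big].\tag{2.13}$$
No subtractions are left in this formula.

We next let $p\to0$. Put $\theta=\operatorname{Im}\Theta(iy)$, $L=-\ln(1-q)$ and
$$\rho(x)=\ln x+\frac{\psi(x)-2\theta}{2y}.\tag{2.14}$$
Then $\rho=O(x^2)$ at the origin. The product formula [14, 10.31.3] and the Wronskian of $I_{\pm iy}$ give
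$$x\psi'=-\frac{2y}F,\qquad x\rho'=1-\frac1F,\qquad F(x)=|\Gamma(1+iy)I_{iy}(x)|^2=\sum_{n=0}^\infty\frac{(\frac12)_n\,x^{2n}}{n!\,|(1+iy)_n|^2}.\tag{2.15}$$
In particular, $\psi$ and $\psi'$ decay exponentially at infinity. A partial integration in (2.11) leads to
$$A=-\frac ip\int_0^\infty dx\,\frac{-\psi'(x)}{e^{2\pi y-i\psi}-1}\;e^{p(2\theta-\psi)/2y}\,\big[1+(e^{p\rho}-1)\big].$$
The first term in the square bracket gives an elementary integral over $\psi$, with value
$$\frac{e^{p\theta/y}}p\sum_{n\geq1}\frac{q^n}{n+ip/2y}.$$
In the second term the limit $p\to0$ may be taken under the integral. Thus $A=L/p+\Lambda+o(1)$, where
$$\Lambda=\frac{\theta L}y-\frac{i\,\mathrm{Li}_2(q)}{2y}-i\mathcal R,\qquad \mathcal R(y)=-\int_0^\infty dx\,\frac{\rho(x)\,\psi'(x)}{e^{2\pi y-i\psi(x)}-1}.\tag{2.16}$$
Similarly, (2.5) gives $f(iy)=-(iy+\frac12)p^{-2}-\Theta(iy)p^{-1}+O(1)$.

The estimates (B.3) and (B.4) allow both expansions to be inserted under the $y$-integrals. Here we use that, as $y\to0$, $w_D=O(y)$ for odd $D$ and $w_D=O(y^2)$ for even $D$. Comparing with $\zeta(0)-\frac p2\zeta'(0)+O(p^2)$, we find
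$$\zeta(0)=\int_0^\infty dy\,w_D\left\{\frac{\operatorname{Im}i^{D-1}}{2\pi}\,L-\operatorname{Re}\frac{i^{D-1}(iy+\frac12)}{\sigma e^{2\pi y}-1}\right\},\tag{2.17}$$
$$\zeta'(0)=\int_0^\infty dy\,w_D\left\{-\frac1\pi\operatorname{Im}\big[i^{D-1}(\Lambda-i\pi L)\big]+2\operatorname{Re}\frac{i^{D-1}\Theta(iy)}{\sigma e^{2\pi y}-1}\right\}.\tag{2.18}$$
As a check, the elementary integral (2.17) equals $-1/48$, $-1/180$ and $17/11520$ for $D=3,4,5$. These numbers are one half of the coefficients of $\ln R$ in [3], as scaling of the radius $R$ requires.

Separating the two parities in (2.18) gives the result of this section:
$$\boxed{\;\zeta'(0)=(-1)^{\lfloor D/2\rfloor}\int_0^\infty dy\,w_D(y)\,W_\pm(y)\;}\tag{2.19}$$
Here $W_+$ applies to even and $W_-$ to odd dimensions, and
$$W_+=\theta\left(\frac L{\pi y}+\frac2{e^{2\pi y}-1}\right)+\frac{\operatorname{Im}\mathcal R}\pi,\tag{2.20}$$
$$W_-=L+\frac{\mathrm{Li}_2(q)}{2\pi y}-\frac{2\operatorname{Re}\Theta(iy)}{e^{2\pi y}+1}+\frac{\operatorname{Re}\mathcal R}\pi.\tag{2.21}$$
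The two weights do not depend on $D$.

## 3 Zeta function determinant on the $D$-dimensional ball with Robin boundary conditions

We impose $\partial_r\phi+h\phi=0$ with $h>0$. In terms of the parameter $u=h-a$ of [3], the eigenvalues are the squares of the positive zeros of $xJ_\nu'+uJ_\nu$. Accordingly we replace (2.3) by
$$\mathcal I=\sqrt{2\pi/x}\,e^{-x}(xI_\nu'+uI_\nu),\qquad \mathcal K=-\sqrt{2/(\pi x)}\,e^{x}(xK_\nu'+uK_\nu).\tag{3.1}$$
These are the Dirichlet functions multiplied by $(P+u)/x$ and $(Q-u)/x$ respectively, where
$$P=xI_\nu'/I_\nu,\qquad Q=-xK_\nu'/K_\nu .$$

The continuation (2.6) holds again [3, 7], and both appendices cover the present case. In (2.5), $\nu+\frac12$ becomes $\nu-\frac12$, and
$$\Theta(\nu)=\nu\ln2+\ln\Gamma(1+\nu)-\tfrac12\ln2\pi-\ln(\nu+u).\tag{3.2}$$
We define $\psi,\theta,\rho,A,\mathcal R$ and $W_\pm$ from (3.1) and (3.2) as before, leaving $F$ unchanged. Bessel's equation now gives
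$$x\psi'=-\frac{2y\,(y^2+u^2-x^2)}{F\,|P+u|^2}.$$
Thus $\psi$ is no longer monotonic. However, it still runs from $+\infty$ to $0$ and decays exponentially, and $\rho=O(x^2)$ at the origin. Nothing more was used in deriving (2.16). Equation (2.10) also survives, since $x\partial_x+u$ commutes with rotations of $x$.

The one new feature is that $f$ or $g$ may be complex for real $\nu$. For $\nu>0$ the functions $P$ and $Q$ increase from $\nu$ to $\infty$ along the positive $x$-axis, and have positive imaginary part just above it (Appendix A). For $0<\nu<|u|$ there is therefore a unique $\kappa=\kappa(\nu)>0$ with
$$P(\kappa)=-u\quad\text{if }u<0,\qquad Q(\kappa)=u\quad\text{if }u>0.\tag{3.3}$$
The corresponding logarithm has imaginary part $\pi$ for $x<\kappa$ and $0$ for $x>\kappa$. Hence, on $0<\nu<|u|$, we have $\operatorname{Im}f=\pi\kappa^p/p$ if $u<0$, and $\operatorname{Im}g=\pi\kappa^p/p$ if $u>0$. In all other cases $f$ and $g$ are real on the positive axis.

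By (2.8) and (2.12), we must add to (2.13) the term
$$\sin\frac{\pi p}2\int_0^{-u}d\nu\,d(\nu)\,\kappa^p\,\big[\cot\pi p+\cot\pi(\nu-a)\big]\qquad(u\leq0),$$
or
$$-\frac{\sigma}{2\cos\frac{\pi p}2}\int_0^ud\nu\,d(\nu)\,\kappa^p\qquad(u\geq0).$$
The small-$x$ expansions of $P$ and $Q$ show that $\ln\kappa$ has only a logarithmic singularity, at $\nu=|u|$. We may therefore expand in $p$ under the integrals. For every $h>0$ this gives
$$\boxed{\;\zeta'(0)=(-1)^{\lfloor D/2\rfloor}\int_0^\infty dy\,w_DW_\pm+\begin{cases}-\displaystyle\int_0^{-u}d\nu\,d(\nu)\big[\ln\kappa+\pi\cot\pi(\nu-a)\big],&u\leq0,\\[3mm] \ \sigma\displaystyle\int_0^{u}d\nu\,d(\nu)\ln\kappa,&u\geq0.\end{cases}\;}\tag{3.4}$$

The value $\zeta(0)$ is given by (2.17), with $iy-\frac12$ in place of $iy+\frac12$, plus the term $\frac12\int_0^{-u}d\nu\,d(\nu)$. For $D=3$ and $D=4$ this is $\frac1{48}+\frac{u^2}2$ and $-\frac1{180}-\frac{u^3}6$, again in agreement with [3].

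For Neumann conditions we proceed as in [3]: the modes with $l\geq1$ are continuous at $h=0$, and $l=0$ is treated separately. A single angular mode has zeta function $\frac p\pi\sin\frac{\pi p}2\,f(\nu)$, so it contributes $\Theta(\nu)$ to $\zeta'(0)$. For $l=0$ and $h>0$ this contribution is
$$\ln\frac{2^a\,\Gamma(1+a)}{\sqrt{2\pi}\,h}.$$
At $h=0$ the nonzero eigenvalues with $l=0$ come from the zeros of $J_{a+1}$, and contribute $\ln[2^{a+1}\Gamma(2+a)/\sqrt{2\pi}]$. Denoting the Neumann zeta function by $\zeta_N$, we get
$$\zeta_N'(0)=\lim_{h\to0}\big[\zeta'(0)+\ln(Dh)\big],\qquad \zeta_N(0)=\lim_{h\to0}\zeta(0)-1.\tag{3.5}$$
(For $D\geq3$ the preprint of [3] has $\ln(D/2)$ in place of $\ln D$ at this step. Its two-dimensional result agrees with (3.5).) Since $d(a)=1$, the limit of (3.4) is
$$\boxed{\;\zeta_N'(0)=(-1)^{\lfloor D/2\rfloor}\!\int_0^\infty\! dy\,w_DW_\pm+\ln(Da)-\int_0^a\! d\nu\Big\{d(\nu)\big[\ln\kappa+\pi\cot\pi(\nu-a)\big]+\frac1{a-\nu}\Big\}\;}\tag{3.6}$$
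where $W_\pm$ and $\kappa$ are taken at $u=-a$.

## 4 Sign and size of the determinant for Dirichlet boundary conditions

We first show that both Dirichlet weights are positive. For the explicit terms this follows from
$$\theta=(\ln2-\gamma)\,y+\sum_{n\geq1}\Big(\frac yn-\arctan\frac yn\Big)>0,\qquad -2\operatorname{Re}\Theta(iy)=\ln\frac{2\sinh\pi y}y>0.\tag{4.1}$$

To treat $\mathcal R$, note that by (2.15) $\psi$ decreases from $\infty$ to $0$. It can therefore serve as the variable of integration, and
$$\frac{d\rho}{d\psi}=-\frac{F-1}{2y}.$$
Because $F$ increases with $x$, the function $\rho(\psi)$ is positive, strictly decreasing and strictly convex. With $v=x^2/(1+y^2)$, the inequalities (B.1) give
$$\int_0^\infty d\psi\,\rho=\int_0^\infty\frac{dx}x\,\psi\Big(1-\frac1F\Big)\leq\frac y2\int_0^\infty\frac{dv}v\,\min(1,v)\ln\Big(1+\frac2v\Big)\leq\frac y2\Big(\ln\frac{27}4+2\Big)<2y .$$
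Consequently
$$\mathcal R=\sum_{n\geq1}q^n\int_0^\infty d\psi\,\rho\,e^{in\psi},\qquad |\mathcal R|\leq\frac{2y}{e^{2\pi y}-1}.\tag{4.2}$$

We now use Pólya's classical argument. The sine transform of a function that decreases strictly to zero is an alternating series with decreasing terms, and so is positive. Applied to $\rho$, this gives $\operatorname{Im}\mathcal R>0$. Applied to $-d\rho/d\psi$ after a partial integration, it gives $\operatorname{Re}\mathcal R>0$. Hence
$$W_+(y)>0,\qquad W_-(y)>0\qquad\text{for all }y>0.\tag{4.3}$$

Put $N_D=\Gamma(a)^2/(D-2)!$. Equation (2.19) can then be written as $\zeta'(0)=(-1)^{\lfloor D/2\rfloor}N_Dc_D$, with
$$c_D=\int_0^\infty d\mu_\pm(y)\prod_{n=0}^\infty\Big(1+\frac{y^2}{(a+n)^2}\Big)^{-1},\tag{4.4}$$
$$d\mu_+=\frac2\pi\,y\sinh(\pi y)\,W_+\,dy,\qquad d\mu_-=\frac2\pi\,y\cosh(\pi y)\,W_-\,dy .$$
The measures $\mu_\pm$ are positive and independent of $D$, and they decay exponentially. The product in (4.4) increases strictly with $a$. It lies between $1-y^2\sum_n(a+n)^{-2}$ and $1$. Therefore
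$$0<c_D<c_{D+2}<C_\pm,\qquad c_D=C_\pm+O(1/D),\qquad C_\pm=\int_0^\infty d\mu_\pm .\tag{4.5}$$

To bound the limits we use (4.2) together with the elementary inequalities
$$L\leq\frac1{e^{2\pi y}-1},\quad \theta\leq\frac y8+\frac{y^3}2,\quad \mathrm{Li}_2(q)\leq\frac{\pi^2q}6,\quad \coth t\leq1+\frac1t,\quad \sinh t\leq te^t .$$
They give
$$C_+\leq\frac1\pi\int_0^\infty dy\,e^{-\pi y}\Big[\Big(\frac y8+\frac{y^3}2\Big)\Big(\frac1\pi+2y\Big)+\frac{2y^2}\pi\Big]=\frac5{8\pi^4}+\frac4{\pi^5}+\frac{27}{\pi^6}<\frac1{20},$$
$$C_-\leq\frac1\pi\int_0^\infty dy\,e^{-\pi y}\Big[\Big(y+\frac1\pi\Big)\Big(1+\frac{2y}\pi\Big)+\frac\pi6+y\ln2\pi+\pi y^2\Big]=\frac1{6\pi}+\frac{4+\ln2\pi}{\pi^3}+\frac6{\pi^5}<\frac13 .$$
This proves (1.1). In particular, for all $D\geq3$,
$$\det<1\ \text{ if }D\equiv0,1\pmod 4,\qquad \det>1\ \text{ if }D\equiv2,3\pmod4.\tag{4.6}$$
Finally, Stirling's formula for $N_D$ gives
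$$\boxed{\;\ln\det=-(-1)^{\lfloor D/2\rfloor}\,8\sqrt{2\pi}\;C_\pm\,2^{-D}D^{-3/2}\,\big(1+O(1/D)\big),\qquad C_\pm>0.\;}\tag{4.7}$$

## 5 Robin and Neumann determinants in large dimension

Let $h>0$ stay in a bounded set while $D\to\infty$, so that $-a<u<0$. From (2.18), (3.2) and (B.3) we have
$$|W_\pm|\leq C\,\frac{y^{-1/2}+y^3+|u|}{e^{2\pi y}-1},$$
with an absolute constant $C$. Moreover $w_D\leq\frac2\pi N_D\,y\cosh\pi y$. The first integral in (3.4) is therefore $O(DN_D)=O(2^{-D})$.

In the second integral put $\epsilon=a-\nu$. By (2.1),
$$\ln\det=\int_h^ad\epsilon\,\Big(1-\frac\epsilon a\Big)\frac{\Gamma(\epsilon)\Gamma(2a-\epsilon)}{\Gamma(2a)}\Big[\frac{\sin\pi\epsilon}\pi\ln\kappa-\cos\pi\epsilon\Big]+O(2^{-D}).\tag{5.1}$$

With $\delta=\epsilon-h$, equation (3.3) reads $\kappa I_{\nu+1}(\kappa)/I_\nu(\kappa)=\delta$. The recurrence relation turns it into
$$\frac{\kappa^2}\delta=2(\nu+1)+\frac{\kappa I_{\nu+2}(\kappa)}{I_{\nu+1}(\kappa)}.$$
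The last term lies between $0$ and $\delta$, by the Turán inequality $I_\nu I_{\nu+2}<I_{\nu+1}^2$ [15]. Hence
$$(D-2\epsilon)\,\delta\leq\kappa^2\leq D\,\delta.\tag{5.2}$$

We split the integral (5.1) at $\delta=3$. The quotient of gamma functions decreases on $(0,a]$. For $\delta\geq3$ it is therefore $O(D^{-h-3})$, while $|\ln\kappa|\leq\ln D$. This range contributes $O(D^{-h-2}\ln D)$. For $\delta\leq3$ the factor in front of the square bracket is $\Gamma(\epsilon)D^{-\epsilon}(1+O(\epsilon/D))$, and $\ln\kappa=\frac12\ln(D\delta)+O(1/D)$. Writing $\ell=\ln D$, we arrive at
$$\ln\det=D^{-h}\int_0^3d\delta\,e^{-\ell\delta}\Big[\frac{\ell+\ln\delta}{2\,\Gamma(1-h-\delta)}-\Gamma(h+\delta)\cos\pi(h+\delta)\Big]+O(D^{-h-1}).\tag{5.3}$$
The error is uniform as $h\to0$, because $\epsilon\Gamma(\epsilon)$ stays bounded.

Now fix $h>0$, and define Taylor coefficients by
$$\frac1{\Gamma(1-h-\delta)}=\sum_{n\geq0}\alpha_n\delta^n,\qquad \Gamma(h+\delta)\cos\pi(h+\delta)=\sum_{n\geq0}\beta_n\delta^n .$$
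With $\Psi=\Gamma'/\Gamma$, Watson's lemma gives the complete expansion
$$\boxed{\;\ln\det\sim D^{-h}\sum_{n\geq0}\frac{n!}{\ell^{\,n+1}}\Big[\frac{\alpha_n}2\big(\ell-\ln\ell+\Psi(n+1)\big)-\beta_n\Big].\;}\tag{5.4}$$
If $h$ is not an integer, the sum begins with $\alpha_0/2=1/(2\Gamma(1-h))$. If $h$ is an integer, then $\alpha_0=0$ and $\alpha_1=\beta_0=(-1)^h(h-1)!$, and the sum begins with $-\beta_0/(2\ell)$. This proves (1.2).

For Neumann conditions we separate the pole $1/(h+\delta)$ of $\Gamma(h+\delta)$ in (5.3). As $h\to0$, it contributes
$$-\int_h^{h+3}\frac{d\epsilon}\epsilon\,e^{-\ell\epsilon}=\gamma+\ln(h\ell)+O(D^{-3})+o(1).$$
According to (3.5) we subtract $\ln(Dh)$ and let $h\to0$. The result is $\gamma+\ln(\ell/D)$ plus the series in (5.4) at $h=0$, where the $\beta_n$ are now the Taylor coefficients of $\Gamma(\delta)\cos\pi\delta-1/\delta$. Since $\alpha_0=1$ and $\alpha_1=\beta_0=-\gamma$, the first terms are
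$$\boxed{\;-\zeta_N'(0)=-\ln D+\ln\ln D+\gamma+\frac12-\frac{\ln\ln D}{2\ln D}+O\Big(\frac{\ln\ln D}{\ln^2D}\Big).\;}\tag{5.5}$$
This proves (1.3).

We can also pass to balls of unit volume. Changing the radius from $1$ to $R$ adds $-\zeta(0)\ln R^2$ to $\ln\det$, and unit volume means $\ln R^2=\ell-\ln(2\pi e)+o(1)$. For Dirichlet conditions (2.17) gives $\zeta(0)=O(N_D)$. For Neumann conditions the estimates leading to (5.3) give
$$\zeta_N(0)=-1+\frac12\int_0^ad\nu\,d(\nu)+O(N_D)=-1+\frac1{2\ell}+O(\ell^{-2}).$$
On the ball of unit volume we therefore have
$$\det\to1\quad\text{(Dirichlet)},\qquad \det\sim\frac{e^{\gamma-1}}{2\pi}\ln D\quad\text{(Neumann)}.\tag{5.6}$$
On boxes of unit volume, in contrast, both determinants tend to zero [11].

## 6 Conclusions

We have replaced the dimension-by-dimension subtraction of Debye terms by the convergent formulas (2.19), (3.4) and (3.6). They hold for every $D\geq3$, for Dirichlet and Neumann conditions and for all positive Robin parameters. The oscillation noticed in [6] is thereby proved for the Dirichlet determinant in all these dimensions.

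The three boundary conditions behave quite differently as $D\to\infty$. On the unit ball the Dirichlet determinant approaches one exponentially fast. The Robin determinant approaches one like a power of $D$, with exponent set by the Robin parameter. The Neumann determinant tends to zero like $(\ln D)/D$.

The constants $C_\pm$ are determined as integrals, and we have not found closed forms for them. The derivation of (2.13) uses only the parity of the multiplicity polynomial and the position of its zeros, so spinors and differential forms on the ball are natural next cases.

## A Appendix: Analytic properties of $f$ and $g$

We treat (2.3) and (3.1) together, with $u$ real and fixed.

### A.1 Absence of zeros

Put $x=e^{\tau+i\varphi}$, and let a dot denote $\partial_\tau$. Each of $\phi=I_\nu$ and $\phi=K_\nu$ solves $\ddot\phi=(\nu^2+x^2)\phi$. Hence the flux $j=\operatorname{Im}(\bar\phi\dot\phi)$ satisfies
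$$\partial_\tau j=|\phi|^2\operatorname{Im}(\nu^2+x^2).\tag{A.1}$$
For $\nu\in\Omega$ and $0<\varphi<\pi/2$, the last factor is positive.

For $I_\nu$ the flux has a nonnegative limit at $\tau=-\infty$, so $j>0$. For $K_\nu$ it vanishes at $\tau=+\infty$, so $j<0$. Since also $j=\operatorname{Im}[\bar\phi(\dot\phi+u\phi)]$, neither $\mathcal I$ nor $\mathcal K$ vanishes in this sector, and $\operatorname{Im}P>0$ and $\operatorname{Im}Q>0$ there. For real $\nu$ it follows that $P$ and $Q$ increase along the positive axis. For $\nu=iy$ the limiting flux of $I_\nu$ is strictly positive. Thus $\mathcal I(iy,x)\neq0$ in the closed sector $0\leq\varphi\leq\pi/2$.

In that closed sector consider $S=\mathcal I(-iy,x)/\mathcal I(iy,x)$. It is bounded near $0$ by the power series. It is bounded near $\infty$ because
$$\mathcal I(\pm iy,x)=1+c_\pm\,e^{\mp\pi y}e^{-2x}+O(1/x),\qquad |c_\pm|=1.$$
We have $|S|=1$ on the real axis and $|S|=e^{\pi y}$ on the imaginary axis. The Phragmén–Lindelöf principle gives $|qS|\leq e^{-\pi y}<1$ throughout. Equation (2.10), continued analytically with $S$ in place of $e^{i\psi}$, shows that $\mathcal K(iy,x)\neq0$ for $-\pi\leq\arg x\leq-\pi/2$. By conjugation and the preceding paragraph, $\mathcal K(iy,x)\neq0$ for $0<\arg x\leq\pi$.

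### A.2 Behaviour at the ends of the ray

Hankel's expansion with its error bound [14, 10.40.10–12] gives $\sqrt{2x/\pi}\,e^xK_\nu(x)=1+O((1+|\nu|^2)/|x|)$ for $|\arg x|\leq\pi$ and $|x|\geq1+|\nu|^2$. We combine this with $i\pi I_\nu(x)=K_\nu(xe^{-i\pi})-e^{i\pi\nu}K_\nu(x)$ and with the recurrences for the derivatives. For $\nu\in\Omega$ we obtain
$$|\ln\mathcal I|,\ |\ln\mathcal K|\leq\frac{x_1}{|x|}\qquad\text{for }|x|\geq x_1=C(1+|\nu|^2+|u|),\tag{A.2}$$
with an absolute constant $C$. This holds in $0\leq\arg x\leq\pi/4$ for $\mathcal I$, and in $|\arg x|\leq\pi$ for $\mathcal K$.

Next let $\varphi=\pi/4$ and $\tau\leq0$, and let $\nu$ range over a bounded part of $\Omega$. Gronwall's inequality gives $|\phi|+|\dot\phi|\leq Ce^{C|\tau|}$. We also have $|j|\geq ce^{-C|\tau|}$. For $K_\nu$ this follows from the monotonicity of $j$, and for $I_\nu$ from (A.1) and the power series. Therefore $\ln|\phi|$ and $\ln|\dot\phi+u\phi|$ are $O(1+|\tau|)$.

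To bound the arguments, put $\eta=\dot\phi\pm i\phi$, with the sign of $j$. Then $|\eta|^2\geq|\phi|^2+|\dot\phi|^2$, so $\dot\eta/\eta$ is bounded and $\arg\eta=O(1+|\tau|)$. Each of the quotients $\eta/\phi$ and $(\dot\phi+u\phi)/\phi$ stays in a half-plane. Thus, uniformly,
$$\ln\mathcal I,\ \ln\mathcal K=O\big(1+\big|\ln|x|\big|\big).\tag{A.3}$$
The bounds (A.2) and (A.3) prove the continuity and holomorphy stated in (i).

The rotations in (ii) cross no zeros, by A.1. The large arcs do not contribute, by (A.2). The small arcs do not contribute because one power of $x$ dominates there. For $\mathcal K(iy,x)$ this uses $|I_{iy}/I_{-iy}|\to e^{-2y\arg x}<1$. The single real value $\nu=|u|$ is covered by continuity. A Robin zero on the positive axis produces only an integrable singularity, which is approached from above.

The power series gives (iii) up to a multiple of $2\pi i$. This multiple depends continuously on $\nu\in\Omega$, with the point $-u$ removed in the Robin case. It vanishes for large real $\nu$, and hence everywhere.

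### A.3 Large order

We use Olver's theorem [16, Ch. 10, Theorem 3.1], applied to Bessel's equation as in §7 of that chapter. Let
$$z=\frac x\nu,\qquad t=(1+z^2)^{-1/2},\qquad \xi=\sqrt{1+z^2}+\ln\frac z{1+\sqrt{1+z^2}},$$
and let $U_n(t)$ be the Debye polynomials. For complex $\nu$ the theorem provides solutions
$$t^{1/2}e^{\pm\nu\xi}\Big[\sum_{n<N}(\pm1)^nU_n(t)\,\nu^{-n}+O(\nu^{-N})\Big],$$
with corresponding expansions of their derivatives. The errors are uniform along paths on which $\pm\operatorname{Re}(\nu\xi)$ does not decrease and on which $U_1$ and $U_N$ have uniformly bounded variation. They vanish at the starting point of the path.

Our ray is such a path for every $\nu\in\Omega\setminus\{0\}$, traversed from $0$ for the upper sign and from $\infty$ for the lower sign. Indeed, $\partial_\tau(\nu\xi)=\sqrt{\nu^2+x^2}$ has positive real part. Also $|\arg z|\leq\pi/4$, so the variations are uniformly bounded. The two solutions are multiples of $I_\nu$ and $K_\nu$, and the constants follow from the behaviour at $z=0$ and $z=\infty$ and from Stirling's series. Hence, uniformly on the ray,
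$$\ln\mathcal I=\sum_{n=-1}^{N-1}e_n(z)\,\nu^{-n}+O(\nu^{-N}),$$
and similarly for $\ln\mathcal K$. Here $e_{-1}=\xi-z$ and $e_0=\pm\frac12\ln(zt)$, with the upper sign for Dirichlet conditions. For $n\geq1$ the $e_n$ are the polynomials $D_n(t)$ or $M_n(t,u)$ of [3]. All $e_n$ are $O(1/z)$ at infinity and at most logarithmic at zero.

For $|z|\geq|\nu|^N$, with $N\geq2$, the remainder is also $O(|\nu|/|z|)$ by (A.2). Its contribution to $\nu^{-p}f(\nu)$ is therefore $O(|\nu|^{1-N(1-p)})$. Since $N$ is arbitrary, (i) follows, with $f_n=\int_0^\infty dz\,z^{p-1}e_n(z)$.

## B Appendix: Estimates for imaginary order

Let $\nu=iy$, $x>0$ and $b=1+y^2$. A superscript $0$ marks Dirichlet quantities. The series (2.15), together with $|(1+iy)_n|^2\geq b^n$, gives $F\geq1+x^2/(2b)$ and
$$1-\frac1F\leq\min\Big(1,\frac{x^2}b\Big),\qquad 0<\psi^0\leq y\ln\Big(1+\frac{2b}{x^2}\Big),\qquad 0<\rho^0\leq\frac{x^2}{2b}.\tag{B.1}$$
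The last two bounds come from integrating (2.15). The series for $F$ is also dominated termwise by that for $I_0(x)^2$. Hence $F\leq e^{2x}$, $F'\leq2e^{2x}$ and $F(1)<2$.

We have $P=(\frac12xF'+iy)/F$. The Robin phase is $\psi=\psi^0-2\arg(P+u)$, with the argument in $(0,\pi)$. For $x\leq1$ the power series gives $|P-iy|=|xI_{1+iy}/I_{iy}|\leq x^2$, while $\operatorname{Im}P\geq y/2$. Therefore
$$\Big|\ln\frac{P+u}{iy+u}\Big|\leq\frac{2x^2}y\qquad(x\leq1).\tag{B.2}$$

Put $\psi_*=2\theta-2y\ln x$. From (B.1), (B.2) and $\min(\pi,2x^2/y)\leq3x/\sqrt y$ we get, for either boundary condition,
$$|\psi-\psi_*|\leq \frac{x^2}2+\frac{6x}{\sqrt y}\qquad(x\leq1).$$
For $x\geq1$ we have $|\psi|\leq2yb/x^2+2\pi$. For $x\geq x_1$, (A.2) gives $|\psi|\leq2x_1/x$.

Let $E(\psi)=\ln(1-qe^{i\psi})$, so that $|E'|\leq1/(e^{2\pi y}-1)$. Then
$$A-\frac Lp=\int_0^1dx\,x^{p-1}E(\psi_*)+\int_0^1dx\,x^{p-1}\big[E(\psi)-E(\psi_*)\big]+\int_1^\infty dx\,x^{p-1}\big[E(\psi)-E(0)\big].$$
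The first integral equals $-\sum_{n\ge1} q^ne^{2in\theta}/[n(p-2iny)]$. Its modulus is at most $\mathrm{Li}_2(q)/(2y)\leq C/(e^{2\pi y}-1)$. The other two integrals are controlled by the bounds on $\psi$ just given. For $0<p\leq p_0<1$ we find
$$\Big|A-\frac Lp\Big|\leq C\,\frac{y^{-1/2}+y^3+|u|}{e^{2\pi y}-1},\tag{B.3}$$
where $C$ depends only on $p_0$, and $|u|$ is omitted in the Dirichlet case. The same bound holds for the limit $\Lambda$.

Finally we estimate $f(iy)$. For $x\leq1$ the remainder in (2.5) is $O(x+x^2/y)$ uniformly in $y$, by the power series and (B.2). For $1\leq x\leq x_1$, the bounds on $F$, $F'$ and $\psi$ give $|\ln\mathcal I|\leq C_u(x+y^2+|\ln y|)$. Beyond $x_1$ we use (A.2). Altogether, for $0<p\leq p_0$,
$$\Big|f(iy)+\frac{iy\pm\frac12}{p^2}+\frac{\Theta(iy)}p\Big|\leq C_u\,(y^{-1}+y^4),\tag{B.4}$$
with the upper sign for Dirichlet and the lower sign for Robin conditions.
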